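\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Hyp{{\mathbb H}}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\def\GG{{\mathcal G}}
\def\FF{{\mathcal F}}
\def\BB{{\mathcal B}}
\def\Sym{{\mathfrak S}}
\def\su{{\mathfrak{su}}}
\def\sln{{\mathfrak{sl}}_N(\C)}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}
\def\pf{\noindent\textbf{Proof -- }}
\def\pfof#1{\noindent\textbf{Proof of #1 -- }}
\def\eop{\hfill$\square$\medskip}

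\title[Concentration on the moduli space of flat connections]{Schur-Weyl duality and concentration of measure on the moduli space of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli spaces of flat $SU(N)$ connections on a closed surface of genus at least two, endowed with the Atiyah-Bott-Goldman measure, form a L\'evy family as $N$ tends to infinity. This answers a question of Magee. Every $1$-Lipschitz function has fluctuations of order at most $N^{-1/2}$, and this order is optimal. We use Schur-Weyl duality to expand integrals against the heat kernel in powers of $N^{-2}$, and deduce that the logarithm of the determinant of the Laplacian on the adjoint bundle has bounded fluctuations. Once weighted by this determinant, the measure satisfies a Poincar\'e inequality with constant $\frac{\pi}{2N}$.
\end{abstract}

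\maketitle

\section{Introduction}

The subject of this paper is the behaviour of a random unitary representation of a surface group when its dimension is large. For a free group, a random representation is a tuple of independent Haar distributed matrices. M. Gromov and V. Milman \cite{GM} showed that a function of such a tuple which is $1$-Lipschitz for the Hilbert-Schmidt distance has fluctuations of order at most $N^{-1/2}$. In particular, the spaces $SU(N)^k$ form a \emph{L\'evy family}: for each $\epsilon>0$, the measure of the $\epsilon$-neighbourhood of a set of measure at least $\frac12$ tends to $1$ with $N$, uniformly in the set.

For a surface group, the Haar measure is replaced by the symplectic volume of M. Atiyah, R. Bott and W. Goldman \cite{AB,Goldman}, which is the zero area limit of the two-dimensional Yang-Mills measure. M. Magee proved that the expected trace of a fixed non-trivial element has an asymptotic expansion in $N^{-1}$ \cite{Magee1} and stays bounded \cite{Magee2}. Recently, A. Dahlqvist \cite{Dahlqvist} proved that the normalized trace tends to $0$ in $L^2$. These results concern traces only. In \cite[Section 1.2]{Magee2}, Magee asks whether the moduli spaces themselves form a L\'evy family, and points to their non-compactness as an obstacle. Lower bounds on the curvature give concentration for lattice gauge theories at strong coupling \cite{SZZ}, but the present measure lies at the opposite end of the range of couplings, and is carried by a singular variety of codimension $N^2-1$. To our knowledge, the question has remained open even for the much weaker normalized Hilbert-Schmidt distance. We answer it positively, at the optimal scale.

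Let us fix an integer $g\geq 2$ and set
$$\Gamma=\langle a_1,b_1,\ldots,a_g,b_g \,|\, R\rangle,\qquad R=[a_1,b_1]\ldots[a_g,b_g].$$
We regard $\HH_N=\Hom(\Gamma,SU(N))$ as a subset of $SU(N)^{2g}$, with the distance
$$d(\rho,\rho')^2=\sum_{s\in\{a_1,\ldots,b_g\}}\|\rho(s)-\rho'(s)\|^2,\qquad \|A\|^2=\Tr(A^*A).$$
Its diameter is of order $\sqrt N$. The conjugacy classes of irreducible representations form a symplectic manifold $\MM_N$ of finite volume. We denote by $\mu_N$ both the normalized volume of $\MM_N$ and its conjugation-invariant lift to $\HH_N$, and by $\E$ the corresponding expectation. Here is our main result.

\begin{theorem}[see also Thm \ref{riemannian}]\label{main}
There exist $C,c>0$, depending only on $g$, such that for all $N\geq 2$, all $1$-Lipschitz functions $F:\HH_N\to\R$ and all $r\geq 0$,
$$\mu_N\left(|F-\E[F]|>\frac{r}{\sqrt N}\right)\leq C\exp(-cr^{1/16}).$$
In particular, $\Var(F)=O(N^{-1})$ uniformly in $F$, and $(\HH_N,d,\mu_N)_{N\geq 2}$ is a L\'evy family.
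\end{theorem}

We also prove that the spaces $\MM_N$ form a L\'evy family for the K\"ahler metric determined by a complex structure on the surface. The scale $N^{-1/2}$ cannot be improved (Remark \ref{sharp}). On the other hand, the exponent $\frac1{16}$ is only what the method gives: we obtain neither Gaussian tails nor a spectral gap for $\mu_N$ itself.

One step of our proof resembles a computation of T. L\'evy \cite{Levy}. There, Schur-Weyl duality turns the integral of a product of traces against the heat kernel into a sum over a symmetric group, in which $N$ is merely a parameter, and the outcome is an expansion in powers of $N^{-2}$. In the representation-theoretic form of this computation \cite[Section 4]{Levy}, a central role is played by the element
\begin{equation}\label{Omega}
\Omega_n=\sum_{\sigma\in\Sym_n}N^{\ell(\sigma)}\sigma=(N+X_1)\ldots(N+X_n)
\end{equation}
of $\C[\Sym_n]$, where $\ell(\sigma)$ is the number of cycles of $\sigma$ and $X_1,\ldots,X_n$ are the Jucys-Murphy elements. We recall in Section 2 that $\mu_N$ is obtained by evaluating the heat kernel at the word $R$. In Section 3, we deduce from this an expansion in powers of $N^{-2}$ with explicit control in terms of the length of the words. The truncation which we use there is that of \cite{Magee1}. An effective expansion for permutation representations of $\Gamma$ was obtained by Magee, D. Puder and R. van Handel \cite{MPvH}.

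In Section 4, we turn the expansion into bounds on all the moments of linear combinations of the functions $|\Tr\rho(\gamma)|^2$. For this, we show that its first terms vanish, by averaging over the twists along a separating curve. Then we apply the polynomial method of C.-F. Chen, J. Garza-Vargas, J. Tropp and van Handel \cite{CGTV}.

Estimates on traces say nothing, a priori, about an arbitrary Lipschitz function. The point of this paper is that it suffices to control a single combination of traces, namely $\log\det\Delta_\rho$, where $\Delta_\rho$ is the Laplacian on the adjoint bundle. In Section 5, we prove that this function is equal to a deterministic multiple of $N^2-1$, up to a random error of order $1$. Now, by a theorem of P. Zograf and L. Takhtajan \cite{ZT}, based on the work of D. Quillen \cite{Quillen}, it is the Ricci potential of $\MM_N$. On a compact Fano manifold, A. Futaki \cite{Futaki} proved that the volume weighted by the exponential of the Ricci potential satisfies a Poincar\'e inequality. In Section 6, we check that this remains true on $\MM_N$, and we remove the weight.

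\section{The heat kernel and the symplectic volume}

We write $G=SU(N)$ and $\tr=\frac1N\Tr$. Integrals over compact groups are taken with respect to the normalized Haar measure. The word length of $\gamma\in\Gamma$ is denoted by $|\gamma|$. Unless otherwise stated, $C$ and $c$ are positive constants which may change from line to line and depend only on $g$ and, from Section 5 on, on a hyperbolic metric chosen once for all. Since Theorem \ref{main} is trivial for bounded $N$, we assume throughout that $N\geq 55$.

\subsection{The measure}
Let $\chi_\lambda$ and $d_\lambda$ be the character and the dimension of an irreducible representation $\lambda$ of $G$, and $-c_2(\lambda)$ the corresponding eigenvalue of the Laplace operator. For $t>0$, the heat kernel is the sum of the uniformly convergent series $Q_t=\sum_\lambda e^{-c_2(\lambda)t/2}d_\lambda\chi_\lambda$. A theorem of A. Sengupta \cite{Sengupta}, on which \cite{Magee1} is also based, states that for every continuous function $F$ on $G^{2g}$,
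\begin{equation}\label{sengupta}
\E[F]=\lim_{t\to0}\frac{\int F(U)\,Q_t(R(U))\,dU}{\int Q_t(R(U))\,dU}.
\end{equation}
It is proved there for conjugation-invariant functions, and the general case follows by averaging. By Frobenius' formula
\begin{equation}\label{frobenius}
\int_{G^2}\chi_\lambda(V[a,b])\,da\,db=d_\lambda^{-2}\chi_\lambda(V),
\end{equation}
the denominator of (\ref{sengupta}) is at least $1$ and tends to $Z_N=\sum_\lambda d_\lambda^{2-2g}$.

We will use the concentration of the Haar measure in the following form \cite[Thm 5.17]{Meckes}: if $f:G^k\to\R$ is $1$-Lipschitz, then for all $\epsilon>0$,
\begin{equation}\label{haar}
{\rm Haar}\left(\left|f-\textstyle\int f\right|>\epsilon\right)\leq 2e^{-cN\epsilon^2}.
\end{equation}

\subsection{Dimensions of representations}
A highest weight of $G$ is a non-increasing sequence of $N$ integers, defined up to an additive constant. We normalize it by $\lambda_{\lceil N/2\rceil}=0$. Its positive terms and the opposites of its negative terms then form two partitions $\alpha$ and $\beta$, each with at most $\frac N2$ parts. We write $\lambda=[\alpha,\beta]$ and $|\lambda|=|\alpha|+|\beta|$. If $N>2k$, every pair of partitions with $|\alpha|+|\beta|\leq k$ occurs exactly once.

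\begin{lemma}\label{dimension}
1. One has $\sum_\lambda d_\lambda^{-1/2}\leq C$. In particular, $1\leq Z_N\leq C$.\\
2. Let $k\geq1$ be an integer. If $N\geq16k^2$ and $|\lambda|>2k$, then $d_\lambda\geq N^{k/2}$.
\end{lemma}

\pf For the first assertion we follow \cite{GLM}. Set $x_j=\lambda_j-\lambda_{j+1}$. By Weyl's formula and the inequality between the arithmetic and geometric means,
$$d_\lambda=\prod_I\Big(1+\frac1{|I|}\sum_{j\in I}x_j\Big)\geq\prod_{j=1}^{N-1}(1+x_j)^{v_j},\qquad v_j=\sum_{I\ni j}\frac1{|I|},$$
where $I$ runs over the intervals of $\{1,\ldots,N-1\}$. Set $j^*=\min(j,N-j)$. The point $j$ lies in at least one interval of each length, and in exactly $l$ intervals of length $l$ if $l\leq j^*$. Hence $v_j\geq\log N\geq4$ and $v_j\geq j^*$. Since $\sum_{x\geq0}(1+x)^{-u}\leq1+3\cdot2^{-u}$ for $u\geq2$, the sum to be estimated is at most $\prod_j(1+3\cdot2^{-j^*/2})\leq C$.

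For the second assertion, observe that $d_\lambda$ increases with each $x_j$, so that it decreases when a column of $\alpha$ or $\beta$ is deleted. Passing to the dual if necessary, we may assume that $|\alpha|>k$ and that $\beta$ is empty. If $\alpha$ has a column of height $j\geq k$, then $d_\lambda\geq\binom Nj\geq\binom Nk\geq(N/k)^k$. Otherwise, we delete columns until the number $n$ of boxes lies between $k$ and $2k$. The hook-content formula then gives $d_\lambda\geq(N-n)^n/n!\geq(N/4k)^k$. Finally, $N/4k\geq\sqrt N$. \eop

\subsection{Restriction to a subsurface}
Let $\Gamma_1$ be the subgroup generated by $a_1,b_1$ and $\Gamma_2$ the subgroup generated by $a_2,\ldots,b_g$. They are free on these generators, and $\Gamma$ is their product amalgamated over the cyclic group generated by $z=[a_1,b_1]$. The restriction of $\rho$ to $\Gamma_i$ is a point of $G^{2h}$, with $h=1$ or $h=g-1$.

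\begin{lemma}\label{marginal}
For $i\in\{1,2\}$ and every Borel subset $A$ of $G^{2h}$,
$$\mu_N(\rho_{|\Gamma_i}\in A)\leq C\,{\rm Haar}(A)^{1/2}.$$
Moreover, the distribution of $\rho(z)$ is absolutely continuous.
\end{lemma}

\pf For $k\geq1$ and $t\geq0$, set $\varphi_{k,t}=\sum_\lambda e^{-c_2(\lambda)t/2}d_\lambda^{1-2k}\chi_\lambda$. Since $\int|\chi_\lambda|^3\leq d_\lambda$, Lemma \ref{dimension} shows that $\|\varphi_{k,t}\|_{L^3}\leq C$. By (\ref{frobenius}), $\varphi_{k,0}$ is the density of a product $R_k$ of $k$ commutators of independent Haar distributed matrices. Let $f$ be a continuous function on $G^{2h}$. Integrating first with respect to the other $2g-2h$ variables, we find
$$\left|\int f\,Q_t(R)\right|=\left|\int_{G^{2h}}f\,\varphi_{g-h,t}(R_h)\right|\leq\|f\|_{L^2}\left(\int_G\varphi_{g-h,t}^2\,\varphi_{h,0}\right)^{\frac12}\leq C\|f\|_{L^2}.$$
By (\ref{sengupta}), $\rho_{|\Gamma_i}$ has a density whose $L^2$ norm is at most $C$. Both assertions follow, the second because $R_1$ has a density. \eop

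\section{The expansion in powers of $N^{-2}$}

\subsection{The main expansion}

\begin{definition}
A balanced product of length at most $q$ is a function of the form $F(U)=\tr w_1(U)\ldots\tr w_r(U)$, where $w_1,\ldots,w_r$ are non-empty words in the generators and their inverses, of total length at most $q$, in which altogether each generator occurs as many times as its inverse.
\end{definition}

A balanced product is defined for all $N$ at once, and bounded by $1$. Products of functions of the form $|\tr w|^2=\tr w\,\tr w^{-1}$ are balanced.

\begin{theorem}\label{expansion}
Let $q\geq1$ be an integer. Set $n=65gq$ and $h_n(x)=\prod_{j=1}^{n-1}(1-j^2x^2)^n$. For each balanced product $F$ of length at most $q$, there exists an even real polynomial $P$ of degree at most $3n^2$ such that, for all $N\geq n^2$,
$$\left|Z_N\E[F]-\frac{P(1/N)}{h_n(1/N)}\right|\leq CN^{-q}.$$
\end{theorem}

Observe that $\frac23\leq h_n(1/N)\leq1$ for $N\geq n^2$. For a given $F$, the integer $q$ can be chosen arbitrarily large, so that $Z_N\E[F]$ has an asymptotic expansion to all orders in powers of $N^{-2}$. The proof rests on two lemmas, which are established in the next two subsections.

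\begin{lemma}\label{tail}
If $F$ is a balanced product of length at most $q$, then for all $\lambda$,
$$\left|\int F(U)\,\chi_\lambda(R(U))\,dU\right|\leq N^{3q}d_\lambda^{-g}.$$
\end{lemma}

\begin{lemma}\label{rational}
Let $w_1,\ldots,w_r$ be non-empty words of total length at most $2n$, in which altogether each generator occurs as many times as its inverse. There exists a real rational function $I$ such that, for all $N\geq n$,
$$\int_{G^{2g}}\Tr w_1(U)\ldots\Tr w_r(U)\,dU=I(N).$$
It satisfies $I(-N)=(-1)^rI(N)$, and $I(N)\prod_{|j|<n}(N+j)^n$ is a polynomial.
\end{lemma}

\pfof{Theorem \ref{expansion}} Lemmas \ref{dimension} and \ref{tail} allow us to let $t$ tend to $0$ term by term in (\ref{sengupta}). This gives $Z_N\E[F]=\sum_\lambda d_\lambda\int F\chi_\lambda(R)$. If $|\lambda|>32q$, then $d_\lambda\geq N^{8q}$ by Lemma \ref{dimension}, and the corresponding term is at most $N^{3q}d_\lambda^{-1}\leq N^{-q}d_\lambda^{-1/2}$ in modulus. Hence,
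\begin{equation}\label{truncation}
\left|Z_N\E[F]-\int F\,K(R)\right|\leq CN^{-q},\qquad\mbox{where }K=\sum_{|\lambda|\leq32q}d_\lambda\chi_\lambda.
\end{equation}

K. Koike's formula \cite{Koike} expresses the characters in terms of skew Schur functions:
$$\chi_{[\alpha,\beta]}(V)=\sum_\kappa(-1)^{|\kappa|}s_{\alpha/\kappa}(V)\,s_{\beta/\kappa'}(V^{-1}),$$
where $\kappa'$ is the transpose of the partition $\kappa$. A skew Schur function is a polynomial in the power sums, whose coefficients are given by characters of a symmetric group and do not depend on $N$. Thus $\chi_{[\alpha,\beta]}(V)$ is a fixed polynomial in the $\Tr V^k$, $k\neq0$, and $d_{[\alpha,\beta]}$ is obtained by giving the value $N$ to all the variables. Changing the sign of all the power sums transforms $s_{\alpha/\kappa}$ into $(-1)^{|\alpha|-|\kappa|}s_{\alpha'/\kappa'}$, hence $\chi_{[\alpha,\beta]}$ into $(-1)^{|\alpha|+|\beta|}\chi_{[\alpha',\beta']}$. The sum which defines $K$ is therefore unchanged when the signs of $N$ and of all the traces are reversed. In other words, $K(V)$ is a linear combination, with real coefficients independent of $N$, of terms
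$$N^j\Tr V^{k_1}\ldots\Tr V^{k_l},\qquad j\geq0,\quad j+l\mbox{ even},\quad k_i\neq0,\quad\textstyle\sum_i|k_i|\leq32q.$$

Let us substitute $R$ for $V$ in such a term, multiply by $F$ and integrate. The total length of the words is at most $q+128gq\leq2n$. By Lemma \ref{rational}, we get $N^{j-r}I(N)$, where $I$ has the parity of $r+l$. This is an even function of $N$. Since $\prod_{|i|<n}(N+i)^n=N^{n(2n-1)}h_n(1/N)$, we conclude that $\int FK(R)=P(1/N)/h_n(1/N)$ for an even Laurent polynomial $P$ whose exponents do not exceed $2n^2+q\leq3n^2$. By (\ref{truncation}), $P(1/N)$ is bounded as $N$ tends to infinity, so that $P$ is a polynomial. \eop

\subsection{Large representations}\mbox{}\smallskip

\pfof{Lemma \ref{tail}} Expanding the traces, we write $F$ as a sum of at most $N^q$ terms $\prod_{i=1}^g\phi_i(a_i)\psi_i(b_i)$, where $|\phi_i|,|\psi_i|\leq1$ and $\phi_i$ is a matrix coefficient of a representation $W_i$ of dimension $N^{q_i}$, with $\sum_iq_i\leq q$. Let $(\pi,V)$ be the representation $\lambda$. The integral of such a term against $\chi_\lambda(R)$ is $\Tr(H_1\ldots H_g)$, where
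$$H_i=\int\psi_i(b)\,T_i(\pi(b))\,\pi(b)^{-1}db,\qquad T_i(X)=\int\phi_i(a)\,\pi(a)X\pi(a)^{-1}da.$$
It suffices to prove that the trace norm of $H_i$ is at most $N^{2q_i}d_\lambda^{-1}$.

The operator $T_i$ is a contraction of $\End(V)$ for the Hilbert-Schmidt norm. It vanishes on each irreducible subrepresentation which does not occur in $W_i^*$. The multiplicity of an irreducible representation $\sigma$ in $\End(V)$ is that of $V$ in $\sigma\otimes V$, which is at most $\dim\sigma$. Hence, the rank of $T_i$ is at most $(\dim W_i)^2$. By the singular value decomposition, $T_i$ is a sum of at most $N^{2q_i}$ maps $X\mapsto A\Tr(BX)$ with $\|A\|,\|B\|\leq1$. Each of them contributes to $H_i$ a term $AA'$, with $A'=\int\psi_i(b)\Tr(B\pi(b))\pi(b)^{-1}db$. By the Cauchy-Schwarz inequality and Schur's orthogonality relations, $|\Tr(YA')|\leq d_\lambda^{-1}\|Y\|$ for all $Y$. Thus $\|A'\|\leq d_\lambda^{-1}$, and the trace norm of $AA'$ is at most $d_\lambda^{-1}$. \eop

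\subsection{Sums over the symmetric group}\mbox{}\smallskip

\pfof{Lemma \ref{rational}} This lemma is essentially contained in \cite{MP}; we give the short proof. The integrand does not change when one of the matrices is multiplied by a scalar of modulus $1$, so that we may integrate over $U(N)^{2g}$. For $k\leq N$, Schur-Weyl duality gives \cite{CS}
$$\int_{U(N)}\prod_{l=1}^kU_{i_lj_l}\overline{U_{i'_lj'_l}}\;dU=\sum_{\sigma,\tau\in\Sym_k}\Omega_k^{-1}(\tau^{-1}\sigma)\prod_{l=1}^k\delta_{i_li'_{\sigma(l)}}\delta_{j_lj'_{\tau(l)}},$$
where $\Omega_k^{-1}(\pi)$ denotes the coefficient of $\pi$ in the inverse of (\ref{Omega}).

Consider the set of the positions of all the letters of $w_1,\ldots,w_r$. Let $\theta$ be the permutation which sends each position to the next one in its word, cyclically. It has $r$ cycles. Let $n_s$ be the number of occurrences of the generator $s$. Attaching to each position the matrix index which precedes it, we find
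$$I(N)=\sum_{(\sigma_s,\tau_s)_s}N^{\ell(\theta\xi)}\prod_s\Omega_{n_s}^{-1}(\tau_s^{-1}\sigma_s).$$
Here $\sigma_s$ and $\tau_s$ are bijections from the occurrences of $s$ to those of $s^{-1}$, and $\xi$ is the permutation equal to $\sigma_s$ on the former and to $\tau_s^{-1}$ on the latter.

The Jucys-Murphy elements of $\Sym_{n_s}$ are diagonalizable, with integer eigenvalues of modulus less than $n$. Hence $(N+X_i)^{-1}\prod_{|j|<n}(N+j)$ is polynomial in $N$. Since $\sum_sn_s\leq n$, the assertion on the denominator follows from (\ref{Omega}).

Replacing $N$ by $-N$ in $\Omega_k$ amounts to multiplying it by $(-1)^k$ and applying the automorphism $\pi\mapsto{\rm sgn}(\pi)\pi$. This multiplies $\Omega_k^{-1}(\pi)$ by $(-1)^{\ell(\pi)}$. Now $\sum_s\ell(\tau_s^{-1}\sigma_s)=\ell(\xi)$ and, the number of positions being even, the multiplicativity of the signature gives $\ell(\theta\xi)+\ell(\xi)\equiv r$ modulo $2$. \eop

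\section{Moments of traces}

\subsection{A bound uniform in the length}
We denote by $\|\cdot\|_p$ the norm of $L^p(\mu_N)$. The estimate which will be used in the rest of the paper is the following. Its main feature is that it takes into account the cancellations between the coefficients $c_\gamma$.

\begin{theorem}\label{moments}
Let $q\geq1$ be an integer. Consider $Y=\sum_{0<|\gamma|\leq q}c_\gamma|\tr\rho(\gamma)|^2$, with real coefficients independent of $N$ such that $\sum|c_\gamma|\leq e^q$. Assume that $|Y|\leq1$ on $\HH_N$ for all $N$. Then, for all $N$ and all even $p\geq2$,
$$\|N^2Y\|_p\leq C(pq)^{16}.$$
In particular, $\big\||\Tr\rho(\gamma)|^2\big\|_p\leq C(p|\gamma|)^{16}$ for all $\gamma\neq1$.
\end{theorem}

We deduce it from the following qualitative statement. Convergence in probability is known from \cite{Dahlqvist}, but we need a bound smaller than every power of $N$.

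\begin{proposition}\label{lln}
For all $\gamma\neq1$ and $\epsilon>0$, there exist $C,c>0$, depending on $\gamma$ and $\epsilon$, such that $\mu_N(|\tr\rho(\gamma)|>\epsilon)\leq Ce^{-cN}$.
\end{proposition}

\pfof{Theorem \ref{moments}} Let us first fix $\gamma\neq1$ and show that $u_k=Z_N\E[|\tr\rho(\gamma)|^{2k}]$ is $O(N^{-2k})$ for each $k$. This is true for $k=0$. By Proposition \ref{lln}, $u_{k+1}\leq\epsilon^2u_k+O(e^{-cN})$ for each $\epsilon>0$. So, if the claim holds for $k$, then $u_{k+1}=o(N^{-2k})$. Since $u_{k+1}$ has an expansion in powers of $N^{-2}$, it is $O(N^{-2k-2})$. By Minkowski's inequality, it follows that $\E[Y^p]=O(N^{-2p})$, with a constant which we do not control yet.

The function $Y^p$ is a linear combination of balanced products of length at most $2pq$, and the moduli of the coefficients add up to at most $e^{pq}$. We apply Theorem \ref{expansion} with $4pq$ in place of $q$, so that $n=260gpq$. We get a polynomial $P$ of degree at most $3n^2$ such that
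\begin{equation}\label{approx}
\left|Z_N\E[Y^p]-\frac{P(1/N)}{h_n(1/N)}\right|\leq Ce^{pq}N^{-4pq}\leq CN^{-2p}\qquad(N\geq n^2).
\end{equation}
Hence $P$ vanishes to order at least $2p$ at $0$. Moreover, since $|Y|\leq1$, we have $|P(1/N)|\leq C_0$ for all $N\geq n^2$, where $C_0$ depends only on $g$.

We now argue as in \cite{CGTV}. Set $M=36n^4$. By Markov's inequality for polynomials, differentiation multiplies the supremum norm on $[0,\frac1M]$ of a polynomial of degree at most $3n^2$ by at most $2(3n^2)^2M=\frac12M^2$. Every point of this interval is within $M^{-2}$ of some $\frac1N$ with $N\geq M$. The supremum $S$ of $|P|$ on the interval thus satisfies $S\leq C_0+\frac12S$. By Taylor's formula, $|P(1/N)|\leq2C_0(M^2/N)^{2p}$ for $N\geq M$. Together with (\ref{approx}), this gives $\E[Y^p]\leq C(M^2/N)^{2p}$, an inequality which is trivial for $N<M$. The result follows, as $M^4\leq C(pq)^{16}$. \eop

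\subsection{Twists along a separating curve}
The proof of Proposition \ref{lln} uses two lemmas on deterministic matrices. For $W\in U(N)$, we set $\delta(W)=\frac1N\sum_{i,j}|W(i,j)|^4$. This number is small when the rows of $W$ are spread over many coordinates.

\begin{lemma}\label{phases}
Let $W_1,\ldots,W_{2m}$ be unitary matrices such that $\delta(W_l)\leq\delta$ for all $l$. Let $T$ be a diagonal matrix whose entries are independent and uniform on the unit circle. Then the expectation of $\tr(W_1TW_2T^{-1}\ldots W_{2m-1}TW_{2m}T^{-1})$ has modulus at most $2^{m!}\delta^{1/4}$.
\end{lemma}

\begin{lemma}\label{flat}
Let $V,W$ be unitary matrices, $V$ being diagonal. For all $k\geq1$,
$$\delta(W)\leq\frac1{k^4}\sum_{a,a',b,b'=1}^k\tr\,[V^{a-a'},WV^{b-b'}W^{-1}],$$
where the brackets denote the group commutator.
\end{lemma}

\pfof{Proposition \ref{lln}} Assume first that $\gamma$ is conjugate to an element $w$ of $\Gamma_1$ or $\Gamma_2$. Under the Haar measure, $|\tr w|$ has the same distribution for $SU(N)$ as for $U(N)$, and tends to $0$ in probability by a theorem of D. Voiculescu \cite{Voiculescu}. Its Lipschitz constant is $O(N^{-1/2})$. The result follows in this case from (\ref{haar}) and Lemma \ref{marginal}.

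Otherwise, $\gamma$ is conjugate to a product $u_1v_1\ldots u_mv_m$ with $m\geq1$, $u_l\in\Gamma_1\setminus\langle z\rangle$ and $v_l\in\Gamma_2\setminus\langle z\rangle$. The transformation of $G^{2g}$ which conjugates the last $2g-2$ matrices by the commutator of the first two preserves the Haar measure and the conjugacy class of $R$. By (\ref{sengupta}), it preserves $\mu_N$. By Lemma \ref{marginal}, the powers of $\rho(z)$ are almost surely equidistributed in a maximal torus. Averaging over the iterates of the transformation, we see that $\tr\rho(\gamma)$ has the same distribution as
$$y=\tr\left(\rho(u_1)T\rho(v_1)T^{-1}\ldots\rho(u_m)T\rho(v_m)T^{-1}\right),$$
where, given $\rho$, the matrix $T$ is uniform on this torus. We write all the matrices in an orthonormal eigenbasis of $\rho(z)$. Since scalars cancel out in $y$, we may take $T$ as in Lemma \ref{phases}.

Choose $\delta$ such that $2^{m!}\delta^{1/4}\leq\frac\epsilon2$ and an integer $k\geq4/\delta$. The element $z$ is not a proper power in the free group $\Gamma_i$, so that $\langle z\rangle$ is malnormal and is the centralizer of each of its non-trivial elements. Hence $[z^a,uz^bu^{-1}]\neq1$ whenever $u\in\Gamma_i\setminus\langle z\rangle$ and $ab\neq0$. Let us apply Lemma \ref{flat} to $V=\rho(z)$ and $W=\rho(u)$. The terms with $a=a'$ or $b=b'$ contribute at most $2/k\leq\delta/2$. By the first case, all the other traces have modulus at most $\delta/2$, outside an event of probability $Ce^{-cN}$. Outside such an event, Lemma \ref{phases} therefore shows that the conditional expectation of $y$ given $\rho$ has modulus at most $\frac\epsilon2$.

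Finally, a change of one entry of $T$ is a perturbation of rank one, which modifies $y$ by at most $4m/N$. By the bounded differences inequality, $y$ is within $\frac\epsilon2$ of its conditional expectation with probability at least $1-4e^{-cN}$. \eop

\pfof{Lemma \ref{phases}} The expectation is $\frac1N\sum\prod_{l=1}^{2m}W_l(i_{l-1},i_l)$, where $i_{2m}=i_0$ and the sum is over the sequences for which some matching of the odd positions with the even positions pairs equal indices. By inclusion and exclusion over the $m!$ matchings, it is a signed sum of fewer than $2^{m!}$ terms $\frac1NS$. Here $S$ is the sum of the same products over all sequences which are constant on the blocks of a given partition of $\{0,\ldots,2m-1\}$ without singletons. We put the position $2m$ in the block of $0$, and we prove that $|S|\leq N\delta^{1/4}$.

Let $k$ be the first position which lies in the block of an earlier position $j$. The positions $0,\ldots,k-1$ lie in distinct blocks, which we call marked. Since there is no singleton, each marked block meets $[k,2m]$. We write
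$$S=\sum_{i_0,\ldots,i_{k-1}}A(i_0,\ldots,i_{k-1})B(i_0,\ldots,i_{k-1}),$$
where $A$ is the product of the first $k$ factors, with $i_k=i_j$, and $B$ is the product of the remaining factors, summed over the indices of the unmarked blocks. The matrices $P_l=(|W_l(i,i')|^2)_{i,i'}$ are doubly stochastic, hence contractions, and $\|P_l\|^2\leq N\delta$. So,
$$\sum|A|^2=\Tr(P_{j+1}\ldots P_k)\leq\sqrt N\,\|P_k\|\leq N\delta^{1/2}.$$

It remains to check that $\sum|B|^2\leq N$, which we do in the spirit of \cite{MS}. For $k\leq l\leq2m$, call a block active at time $l$ if it meets $[k,l]$ and, in addition, is marked or meets $[l,2m]$. Let $B_l$ be the product of the factors numbered $k+1,\ldots,l$, summed over the indices of the blocks which meet $[k,l]$ and are not active. It is a function of the indices of the active blocks. The function $B_k$ depends on one index and is equal to $1$, and $B_{2m}=B$. To pass from $B_{l-1}$ to $B_l$, one multiplies by $W_l(x,x')$, where $x$ and $x'$ are the indices of the blocks of $l-1$ and $l$, and one sums over $x$ if its block ceases to be active. If $x'$ is a new variable, the $\ell^2$ norm is preserved in both cases, because $W_l$ is unitary. If $x'$ is already present, the norm does not increase: we use $|W_l(x,x')|\leq1$ if $x$ is kept, and the Cauchy-Schwarz inequality with $\sum_x|W_l(x,x')|^2=1$ if it is summed. Hence $\sum|B|^2\leq\sum|B_k|^2=N$. \eop

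\pfof{Lemma \ref{flat}} Let $v_1,\ldots,v_N$ be the diagonal entries of $V$. For each integer $e$, the matrix $\frac1k\sum_{a=1}^kV^a(WV^eW^{-1})V^{-a}$ has the same diagonal as $WV^eW^{-1}$. Bounding its Hilbert-Schmidt norm from below by that of its diagonal, we get
$$\frac1{k^2}\sum_{a,a'=1}^k\tr\,[V^{a-a'},WV^eW^{-1}]\geq\frac1N\sum_{i,j,j'}|W(i,j)|^2|W(i,j')|^2(v_j\overline{v_{j'}})^e.$$
We take $e=b-b'$ and average over $b$ and $b'$. The last factor becomes $|\frac1k\sum_b(v_j\overline{v_{j'}})^b|^2$, which is non-negative, and equal to $1$ if $j=j'$. \eop

\section{The determinant of the Laplacian}

\subsection{The trace of the heat operator}
Let us realize $\Gamma$ as the fundamental group of a closed hyperbolic surface $\Sigma=\Gamma\backslash\Hyp$, with a compact fundamental polygon $\FF$. For $\rho\in\HH_N$, let $\Delta_\rho$ be the non-negative Laplace operator on the functions $f:\Hyp\to\sln$ such that $f(\gamma x)=\Ad\rho(\gamma)f(x)$. It is invertible if and only if $\rho$ is irreducible.

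Let $k_t$ be the heat kernel of $\Hyp$ and set $m_t(\gamma)=\int_\FF k_t(x,\gamma x)\,dx>0$. The kernel of $e^{-t\Delta_\rho}$ is $\sum_\gamma k_t(x,\gamma y)\Ad\rho(\gamma)$, so that
\begin{equation}\label{trace}
\Theta_\rho(t):=\Tr e^{-t\Delta_\rho}-(N^2-1)m_t(1)=\sum_{\gamma\neq1}m_t(\gamma)\left(|\Tr\rho(\gamma)|^2-1\right).
\end{equation}
We need three classical properties of these weights (see \cite{Buser}). Firstly, $\sum_\gamma m_t(\gamma)=\Tr e^{-t\Delta_\Sigma}$, where $\Delta_\Sigma$ is the scalar Laplacian of $\Sigma$. This function decreases, and we denote its value at $t=1$ by $\vartheta$. Secondly, $m_t(1)=\int e^{-tx}\,\tau(dx)$ for a positive measure $\tau$ on $[\frac14,+\infty)$. Thirdly, for all $t>0$,
\begin{equation}\label{weights}
\sum_{\gamma\neq1}m_t(\gamma)e^{|\gamma|}\leq Cte^{Ct}.
\end{equation}
Indeed, $k_t(x,y)\leq Ct^{-1}e^{-d_\Hyp(x,y)^2/8t}$, one has $d_\Hyp(x,\gamma x)\geq c|\gamma|$ for $x\in\FF$, and there are at most $(4g)^l$ elements of length $l$. The left-hand side of (\ref{weights}) is thus at most $Ct^{-1}e^{-c/t}\sum_{l\geq1}e^{Cl-cl^2/t}$, and the last sum is at most $e^{Ct}$.

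Let $\rho$ be irreducible. The determinant of $\Delta_\rho$ is defined by $\log\det\Delta_\rho=-\zeta_\rho'(0)$, where $\zeta_\rho(s)=\Tr\Delta_\rho^{-s}$. The function $\Theta_\rho$ is $O(t)$ at $0$ and decays exponentially at infinity. Taking the Mellin transform of (\ref{trace}), we find
\begin{equation}\label{defD}
\log\det\Delta_\rho=(N^2-1)c_\Sigma-D(\rho),\qquad D(\rho)=\int_0^\infty\Theta_\rho(t)\,\frac{dt}t,
\end{equation}
where $c_\Sigma$ depends neither on $N$ nor on $\rho$.

\begin{theorem}\label{determinant}
One has $\E[e^{-D}]\leq C$ and, for all $r\geq0$,
$$\mu_N(|D|>r)\leq C\exp(-cr^{1/16})+Ce^{-cN}.$$
\end{theorem}

As in the work of F. Naud on random surfaces \cite{Naud}, large times are handled by means of a spectral gap. We prove the next two lemmas after the theorem.

\begin{lemma}\label{gap}
There exists $\eta\in(0,\frac14]$, independent of $N$, such that the event $\GG=\{\Delta_\rho\geq\eta\}$ has probability at least $1-Ce^{-cN}$.
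\end{lemma}

\begin{lemma}\label{large time}
For all $t\geq1$ and all even $p\geq2$, $\|\Theta_\rho(t){\bf 1}_\GG\|_p\leq Cp^{16}e^{-ct}$.
\end{lemma}

\pfof{Theorem \ref{determinant}} For $t\leq1$, Theorem \ref{moments}, (\ref{trace}) and (\ref{weights}) give $\|\Theta_\rho(t)\|_p\leq Cp^{16}t$. Together with Lemma \ref{large time}, this implies $\|D{\bf 1}_\GG\|_p\leq Cp^{16}$. The bound on the tail follows from Markov's inequality, with $p$ close to a small multiple of $r^{1/16}$, and from Lemma \ref{gap}.

Such a tail is too heavy to control $\E[e^{-D}]$. For this, we use the positivity of $|\Tr\rho(\gamma)|^2$, which gives
$$\Theta_\rho(t)\geq-\sum_{\gamma\neq1}m_t(\gamma)\geq-C\min(t,1).$$
Set $D_T=\int_T^\infty\Theta_\rho(t)\frac{dt}t$. Then, for all $T\geq1$,
\begin{equation}\label{one side}
e^{-D}\leq CT^Ce^{-D_T}.
\end{equation}
Since $\Tr e^{-t\Delta_\rho}\geq0$, we also have $\Theta_\rho(t)\geq-CN^2e^{-t/4}$ for $t\geq1$. Choosing $T=8\log N$, we find that $e^{-D}\leq C(\log N)^C$ everywhere. By Lemma \ref{gap}, the complement of $\GG$ has a bounded contribution to $\E[e^{-D}]$.

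Now let $J$ be the smallest integer $j\geq1$ such that $D_j\geq-1$. By (\ref{one side}), $e^{-D}\leq CJ^C$. By Lemma \ref{large time}, $\mu_N(\GG\cap\{J>j\})\leq\|D_j{\bf 1}_\GG\|_2^2\leq Ce^{-cj}$. Hence $\E[e^{-D}{\bf 1}_\GG]\leq C$. \eop

\subsection{The spectral gap}\mbox{}\smallskip

\pfof{Lemma \ref{gap}} For $a,b\in G$, consider the norm of the operator $\frac14(\Ad a+\Ad a^{-1}+\Ad b+\Ad b^{-1})$ on $\sln$. It is a $\sqrt2$-Lipschitz function of $(a,b)$. Under the Haar measure, it converges in probability to $\frac{\sqrt3}2$, by a theorem of M. Hastings \cite{Hastings} (see also \cite{BC}). By (\ref{haar}) and Lemma \ref{marginal}, its value at $(\rho(a_1),\rho(b_1))$ is at most $\frac9{10}$ with probability at least $1-Ce^{-cN}$. In this case,
$$\sum_{s\in\{a_1,b_1\}}\|\Ad\rho(s)X-X\|^2\geq\frac25\|X\|^2\qquad\mbox{for all }X\in\sln.$$
Let $\BB$ be a disk which contains $\FF$, $a_1\FF$ and $b_1\FF$. Let $f$ be a smooth equivariant function and $\bar f$ its average on $\BB$. Then
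$$\frac25\int_\FF\|f\|^2\leq\sum_{s\in\{a_1,b_1\}}\int_\FF\|f(sx)-f(x)\|^2dx\leq8\int_\BB\|f-\bar f\|^2.$$
By the Poincar\'e inequality of $\BB$, applied to each entry of $f$, the right-hand side is at most $C\int_\BB\|\nabla f\|^2$. Since $\BB$ is covered by finitely many translates of $\FF$, this is at most $C\int_\FF\|\nabla f\|^2$. \eop

\subsection{Large times}\mbox{}\smallskip

\pfof{Lemma \ref{large time}} Fix $s\in[1,2]$. For every continuous function $f:[0,1]\to\R$, define the random variable
$$L(f)=\Tr\left(e^{-s\Delta_\rho}f(e^{-\Delta_\rho})\right)-(N^2-1)\int e^{-sx}f(e^{-x})\,\tau(dx).$$
It satisfies $|L(f)|\leq2\vartheta N^2\|f\|_\infty$ at every point of $\HH_N$.

Assume first that $f(y)=\sum_{j=0}^kf_jy^j$ and $\|f\|_\infty\leq1$. Set $c_\gamma=\sum_jf_jm_{s+j}(\gamma)$. By (\ref{trace}),
$$L(f)=N^2Y-\sum_{\gamma\neq1}c_\gamma,\qquad Y=\sum_{\gamma\neq1}c_\gamma|\tr\rho(\gamma)|^2.$$
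The sum $\sum_{\gamma\neq1}c_\gamma$ is equal to $\Tr(e^{-s\Delta_\Sigma}f(e^{-\Delta_\Sigma}))-\int e^{-sx}f(e^{-x})\tau(dx)$, whose modulus is at most $2\vartheta$. Hence $|Y|\leq4\vartheta$ on $\HH_N$ for all $N$. The expansion of $f$ in the Chebyshev polynomials of $[0,1]$ shows that $\sum_j|f_j|\leq3\cdot6^k$. By (\ref{weights}), there exists a positive integer $q\leq C(k+1)$ such that $\sum_{\gamma\neq1}|c_\gamma|e^{|\gamma|}\leq e^{q/2}$. In particular,
$$\sum_{|\gamma|>q}|c_\gamma|e^{|\gamma|/2}\leq1.$$
We apply Theorem \ref{moments} to the part of $Y$ where $|\gamma|\leq q$, divided by $4\vartheta+1$, and separately to each $|\tr\rho(\gamma)|^2$ with $|\gamma|>q$. We obtain
$$\|L(f)\|_p\leq Cp^{16}(k+1)^{16}.$$

If $f$ is smooth, its $k$-th Chebyshev coefficient is a Fourier coefficient of $u\mapsto f(\frac{1+\cos u}2)$, and is bounded by $C(k+1)^{-18}\|f\|_{C^{18}}$. Summing the series, we find $\|L(f)\|_p\leq Cp^{16}\|f\|_{C^{18}}$.

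Let us finally write $t=s+k$, with $s\in[1,2]$ and $k\geq0$ an integer. Let $\psi$ be a fixed smooth function equal to $1$ on $[0,e^{-\eta}]$ and to $0$ on $[e^{-\eta/2},1]$. On $\GG$, the spectrum of $\Delta_\rho$ and the support of $\tau$ are contained in $[\eta,+\infty)$, so that $\Theta_\rho(t)=L(y^k\psi(y))$. Since $\|y^k\psi(y)\|_{C^{18}}\leq Ce^{-\eta k/4}$, the lemma is proved. \eop

\section{Concentration of measure}

\subsection{A weighted Poincar\'e inequality}
The tangent space of $\MM_N$ at $\rho$ is $H^1(\Gamma,\su(N))$, which is also the space of harmonic $1$-forms $A$ on $\Sigma$ with values in the flat bundle associated with $\Ad\rho$. We endow $\MM_N$ with the Riemannian metric $\int_\Sigma\|A\|^2$. This metric is K\"ahler, and its K\"ahler form $\omega$ is the symplectic form of Atiyah, Bott and Goldman \cite{AB,Goldman}. In particular, $\mu_N$ is the normalized Riemannian volume. By (\ref{defD}) and Theorem \ref{determinant}, we can define a probability measure by setting
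$$\nu_N=\frac{\det\Delta_\rho}{\E[\det\Delta_\rho]}\,\mu_N=\frac{e^{-D}}{\E[e^{-D}]}\,\mu_N.$$

\begin{proposition}\label{poincare}
For every bounded Lipschitz function $F:\MM_N\to\R$,
$$\Var_{\nu_N}(F)\leq\frac\pi{2N}\int_{\MM_N}|\nabla F|^2\,d\nu_N.$$
\end{proposition}

Let us state the three results of complex geometry on which the proof relies.

1. The manifold $\MM_N$ is the moduli space of stable holomorphic bundles of rank $N$ with trivial determinant on $\Sigma$ \cite{NS}. It is a smooth Zariski open subset of an irreducible normal projective variety, the moduli space of semistable bundles (see \cite{DN}). Its complement, formed by the classes of direct sums, has codimension $2(N-1)(g-1)-1\geq2$. Hence $\MM_N$ is connected and every holomorphic function on it is constant. Like every smooth quasi-projective variety, it admits a complete K\"ahler metric.

2. Let $\Lambda$ be the top exterior power of the holomorphic tangent bundle of $\MM_N$. Its fibre at a bundle $E$ is the determinant of $H^1(\Sigma,\End_0E)$, where $\End_0E$ is the bundle of traceless endomorphisms. The Quillen metric on $\Lambda$ is obtained by multiplying the squared norm induced by $\omega$ by $\det\Delta_\rho$. The local index theorem \cite{Quillen,ZT} states that its curvature form is $\frac N\pi\omega$. Equivalently, if $e^{-\varphi}$ is the density of $\nu_N$ in a holomorphic chart, then
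\begin{equation}\label{ricci}
i\partial\bar\partial\varphi=\frac N\pi\,\omega.
\end{equation}
As conventions vary, let us explain the constant. Quillen's K\"ahler potential for the operator $\bar\partial+B\,d\bar z$ is $\frac1\pi\int\|B\|^2dx\,dy$. For $A=X\,d\bar z-X^*dz$, we have $B={\rm ad}\,X$, $\|B\|^2=2N\|X\|^2$ and $\int\|A\|^2=4\int\|X\|^2dx\,dy$. The potential is thus $\frac N{2\pi}\int\|A\|^2$. This agrees with the fact that the anticanonical class is $2N$ times the class of $\omega/4\pi^2$.

3. Let $(X,\omega)$ be a K\"ahler manifold of complex dimension $n$ which admits a complete K\"ahler metric, possibly different from $\omega$. Let $\Lambda$ be a Hermitian holomorphic line bundle whose curvature form is at least $\kappa\omega$, with $\kappa>0$. Then, for every square integrable $\bar\partial$-closed $(n,1)$-form $v$ with values in $\Lambda$, there exists an $(n,0)$-form $u$ with values in $\Lambda$ such that $\bar\partial u=v$ and $\int|u|^2\leq\kappa^{-1}\int|v|^2$. This is J.-P. Demailly's version of H\"ormander's estimate \cite[Th\'eor\`eme 4.1]{Demailly}.\medskip

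\pfof{Proposition \ref{poincare}} For our bundle $\Lambda$, an $(n,0)$-form with values in $\Lambda$ is a function, and an $(n,1)$-form with values in $\Lambda$ is a $(0,1)$-form. Up to a common constant, their $L^2$ norms for the Quillen metric are their norms in $L^2(\nu_N)$. The form $\bar\partial F$ is bounded, closed in the sense of distributions, and $|\bar\partial F|^2=\frac12|\nabla F|^2$. By (\ref{ricci}) and Demailly's theorem, there exists a function $u$ such that $\bar\partial u=\bar\partial F$ and
$$\int|u|^2\,d\nu_N\leq\frac\pi{2N}\int|\nabla F|^2\,d\nu_N.$$
The function $F-u$ is holomorphic, hence constant. Thus $\Var_{\nu_N}(F)\leq\int|u|^2d\nu_N$. \eop

\subsection{The Riemannian distance}

\begin{theorem}\label{riemannian}
Let $F:\MM_N\to\R$ be $1$-Lipschitz for the Riemannian distance, and let $m$ be a median of $F$ under $\nu_N$. Then, for all $r\geq0$,
\begin{equation}\label{conc}
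\mu_N\left(|F-m|>\frac r{\sqrt N}\right)\leq C\exp(-cr^{1/16})+Ce^{-cN}.
\end{equation}
In particular, the Riemannian manifolds $\MM_N$, with their normalized volumes, form a L\'evy family.
\end{theorem}

\pf We start with the argument of \cite{GM}. Set $h=\sqrt{2\pi/N}$ and consider $a\geq m$. The function $\min((F-a)_+,h)$ vanishes on a set of $\nu_N$-measure at least $\frac12$, so that its variance is at least $\frac{h^2}2\nu_N(F>a+h)$. Its gradient is bounded almost everywhere by ${\bf 1}_{F>a}$. By Proposition \ref{poincare}, $\nu_N(F>a+h)\leq\frac12\nu_N(F>a)$. Let us iterate this inequality and do the same for $-F$. We find that the event $A$ on the left-hand side of (\ref{conc}) satisfies $\nu_N(A)\leq2e^{-r/4}$. Now,
$$\mu_N(A)\leq\mu_N\left(D>\frac r8\right)+e^{r/8}\,\E[e^{-D}]\,\nu_N(A),$$
and (\ref{conc}) follows from Theorem \ref{determinant}.

For the last assertion, let $F$ be the distance to a set of measure at least $\frac12$ and take $r=\frac\epsilon2\sqrt N$. The right-hand side of (\ref{conc}) tends to $0$. As soon as it is less than $\frac12$, we must have $|m|\leq\frac\epsilon2$, and it is then an upper bound for $\mu_N(F>\epsilon)$. \eop

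\subsection{The Hilbert-Schmidt distance}

\begin{lemma}\label{metrics}
A conjugation-invariant $1$-Lipschitz function on $\HH_N$ induces a function on $\MM_N$ which is $C$-Lipschitz for the Riemannian distance.
\end{lemma}

\pf The irreducible representations form a submanifold of $G^{2g}$, which is a principal bundle over $\MM_N$ \cite{Goldman}. Its tangent vectors at $\rho$ are the cocycles $u:\Gamma\to\su(N)$, with squared length $\sum_s\|u(s)\|^2$, the sum being over the generators. Every smooth path in $\MM_N$ has a lift orthogonal to the fibres, whose velocity is the shortest cocycle in its cohomology class. So, it suffices to represent the class of a harmonic form $A$ by a cocycle such that $\|u(s)\|^2\leq C\int_\Sigma\|A\|^2$ for each generator $s$.

Let us lift $A$ to $\Hyp$ and fix $x_0\in\FF$. Up to sign, $u(\gamma)=\int_{x_0}^{\gamma x_0}A$ represents the class of $A$. In a global conformal coordinate, the entries of the two components of $A$ are harmonic functions. By the mean value inequality, applied to each entry, $\|u(s)\|^2$ is at most a constant times the integral of $\|A\|^2$ over a fixed compact set. This set is covered by finitely many translates of $\FF$. \eop

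\pfof{Theorem \ref{main}} Set $\bar F(\rho)=\int_GF(k\rho k^{-1})\,dk$. For each $\rho$, the function $k\mapsto F(k\rho k^{-1})$ is $2\sqrt{2g}$-Lipschitz. By (\ref{haar}) and the invariance of $\mu_N$,
$$\mu_N\left(|F-\bar F|>\frac r{\sqrt N}\right)\leq2e^{-cr^2}.$$
The function $\bar F$ is invariant and $1$-Lipschitz. By Lemma \ref{metrics} and Theorem \ref{riemannian}, it satisfies (\ref{conc}) with other constants, for some $m$ between the minimum and the maximum of $F$. Hence, so does $F$. The diameter of $\HH_N$ is at most $2\sqrt{2gN}$, so that the event under consideration is empty unless $r\leq2\sqrt{2g}\,N$. In this range, the term $Ce^{-cN}$ is absorbed by the other one. Integrating with respect to $r$, we get $|\E[F]-m|\leq CN^{-1/2}$, which allows us to replace $m$ by $\E[F]$.

The bound on the variance follows by integration, and the L\'evy property as in Theorem \ref{riemannian}. Since one hyperbolic metric can be chosen for each genus, the constants depend only on $g$. \eop

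As an illustration, we bound the fluctuations of linear statistics with no smoothness assumption beyond the Lipschitz condition.

\begin{corollary}
Let $x=\sum_\gamma x_\gamma\gamma$ be a self-adjoint element of $\C[\Gamma]$ and $f:\R\to\R$ a $1$-Lipschitz function. Then, for all $N$,
$$\Var\left(\Tr f(\rho(x))\right)\leq C\Big(\sum_\gamma|x_\gamma||\gamma|\Big)^2.$$
\end{corollary}

\pf The map $\rho\mapsto\rho(\gamma)$ is $|\gamma|$-Lipschitz. By the Hoffman-Wielandt inequality, $\Tr f$ is $\sqrt N$-Lipschitz on Hermitian matrices. It remains to apply Theorem \ref{main}. \eop

\begin{remark}\label{sharp}
The function $F=N^{-1/2}\,{\rm Re}\Tr\rho(a_1)$ is $1$-Lipschitz and conjugation-invariant. The trace of a Haar distributed matrix converges in distribution to a standard complex Gaussian variable. By Lemma \ref{marginal}, there exists $\epsilon>0$ such that, for large $N$, no interval of length $\epsilon N^{-1/2}$ carries more than half of the distribution of $F$. The scale $N^{-1/2}$ is therefore optimal in Theorem \ref{main} and, by Lemma \ref{metrics}, in Theorem \ref{riemannian}.
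\end{remark}

\begin{thebibliography}{99}

\bibitem{GM}
M.~Gromov, V.~D. Milman, A topological application of the isoperimetric inequality, Amer. J. Math. 105 (1983) 843--854.

\bibitem{AB}
M.~F. Atiyah, R.~Bott, The Yang-Mills equations over Riemann surfaces, Philos. Trans. Roy. Soc. London Ser. A 308 (1983) 523--615.

\bibitem{Goldman}
W.~M. Goldman, The symplectic nature of fundamental groups of surfaces, Adv. Math. 54 (1984) 200--225.

\bibitem{Magee1}
M.~Magee, Random unitary representations of surface groups I: asymptotic expansions, Comm. Math. Phys. 391 (2022) 119--171.

\bibitem{Magee2}
M.~Magee, Random unitary representations of surface groups II: the large $n$ limit, Geom. Topol. 29 (2025), arXiv:2101.03224.

\bibitem{Dahlqvist}
A.~Dahlqvist, Large $N$ limit of Wilson loops on orientable closed surfaces in the light of Koike-Schur-Weyl duality and spin networks, arXiv:2603.11374 (2026).

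\bibitem{SZZ}
H.~Shen, R.~Zhu, X.~Zhu, A stochastic analysis approach to lattice Yang-Mills at strong coupling, Comm. Math. Phys. 400 (2023) 805--851.

\bibitem{Levy}
T.~L\'evy, Schur-Weyl duality and the heat kernel measure on the unitary group, Adv. Math. 218 (2008) 537--575.

\bibitem{MPvH}
M.~Magee, D.~Puder, R.~van Handel, Strong convergence of uniformly random permutation representations of surface groups, arXiv:2504.08988 (2025).

\bibitem{CGTV}
C.-F. Chen, J.~Garza-Vargas, J.~A. Tropp, R.~van Handel, A new approach to strong convergence, arXiv:2405.16026 (2024).

\bibitem{ZT}
P.~G. Zograf, L.~A. Takhtadzhyan, On the geometry of moduli spaces of vector bundles over a Riemann surface, Math. USSR-Izv. 35 (1990) 83--100.

\bibitem{Quillen}
D.~Quillen, Determinants of Cauchy-Riemann operators over a Riemann surface, Funct. Anal. Appl. 19 (1985) 31--34.

\bibitem{Futaki}
A.~Futaki, K\"ahler-Einstein metrics and integral invariants, Vol. 1314 of Lecture Notes in Mathematics, Springer-Verlag, Berlin, 1988.

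\bibitem{Sengupta}
A.~N. Sengupta, The volume measure for flat connections as limit of the Yang-Mills measure, J. Geom. Phys. 47 (2003) 398--426.

\bibitem{Meckes}
E.~S. Meckes, The random matrix theory of the classical compact groups, Cambridge University Press, Cambridge, 2019.

\bibitem{GLM}
R.~Guralnick, M.~Larsen, C.~Manack, Low degree representations of simple Lie groups, Proc. Amer. Math. Soc. 140 (2012) 1823--1834.

\bibitem{Koike}
K.~Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, Adv. Math. 74 (1989) 57--86.

\bibitem{MP}
M.~Magee, D.~Puder, Matrix group integrals, surfaces, and mapping class groups I: $U(n)$, Invent. Math. 218 (2019) 341--411.

\bibitem{CS}
B.~Collins, P.~\'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, Comm. Math. Phys. 264 (2006) 773--795.

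\bibitem{Voiculescu}
D.~Voiculescu, Limit laws for random matrices and free products, Invent. Math. 104 (1991) 201--220.

\bibitem{MS}
J.~A. Mingo, R.~Speicher, Sharp bounds for sums associated to graphs of matrices, J. Funct. Anal. 262 (2012) 2272--2288.

\bibitem{Buser}
P.~Buser, Geometry and spectra of compact Riemann surfaces, Birkh\"auser, Boston, MA, 1992.

\bibitem{Naud}
F.~Naud, Determinants of Laplacians on random hyperbolic surfaces, J. Anal. Math. 151 (2023) 265--291.

\bibitem{Hastings}
M.~B. Hastings, Random unitaries give quantum expanders, Phys. Rev. A 76 (2007) 032315.

\bibitem{BC}
C.~Bordenave, B.~Collins, Strong asymptotic freeness for independent uniform variables on compact groups associated to nontrivial representations, Invent. Math. 237 (2024) 221--273.

\bibitem{NS}
M.~S. Narasimhan, C.~S. Seshadri, Stable and unitary vector bundles on a compact Riemann surface, Ann. of Math. 82 (1965) 540--567.

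\bibitem{DN}
J.-M. Drezet, M.~S. Narasimhan, Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques, Invent. Math. 97 (1989) 53--94.

\bibitem{Demailly}
J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, Ann. Sci. \'Ecole Norm. Sup. 15 (1982) 457--511.

\end{thebibliography}

\end{document}
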